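\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\F{\mathbb F}
\def\PP{\mathbb P}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cT{\mathcal T}
\def\Aut{{\rm Aut}}

\title{The classification of 6-dimensional rank 2 semifields over $\F_q$, $q\geq 13$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{LMPT14} two families of Dempwolff were shown to contain new rank two semifields of order $q^6$. For every prime power $q=p^h\geq 13$ we classify all semifields of order $q^6$ with left nucleus $\F_{q^3}$ and center $\F_q$, and we solve their isotopism problem. They form four explicit families and $q^6/(24h)+O(q^5)$ isotopy classes. The isotopy classes of Dempwolff's semifields of order $q^6$ are determined for every odd $q$.
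\end{abstract}

\section{Introduction}

A finite {\it presemifield} is a finite ring without zero divisors whose multiplication need not be associative or have an identity. When there is an identity one speaks of a {\it semifield}. Two multiplications $\star$ and $\circ$ are {\it isotopic} when $f_1(x\star y)=f_2(x)\circ f_3(y)$ for some additive bijections $f_1,f_2,f_3$. Every isotopy class contains a semifield, and the orders of its nuclei and of its center depend only on the class; see \cite{LP} for the general theory. By a {\it rank two semifield of order $q^6$} we mean one whose left nucleus contains $\F_{q^3}$ and whose center contains $\F_q$.

The analogous semifields of order $q^4$ were classified in \cite{CPT}. Those of order $q^6$ were divided in \cite{MPT07} into six classes $\cF_0,\dots,\cF_5$, and the first three classes were determined there. For $\cF_3$, $\cF_4$ and $\cF_5$ there are canonical forms, many examples, and classifications of some subclasses with larger nuclei \cite{EMPTa,EMPTb,EMPTc,JMPT08,JMPT11,LMPT11,MPT11}. Among the examples are the presemifields $\cD_A(a,r)$ and $\cD_{AB}(b,r)$ of Dempwolff \cite{De}, for $q$ odd. Their right multiplications are, respectively,
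$$\begin{pmatrix}x&y\\ y^{q^r}-ay^{q^{-r}}&\xi(x^{q^r}-ax^{q^{-r}})\end{pmatrix},\qquad
\begin{pmatrix}x-bx^{q^{-r}}&y\\ y^{q^r}-b^2y^{q^{-r}}&\xi(x+bx^{q^{-r}})\end{pmatrix},$$
with $x,y\in\F_{q^3}$. Here $r\in\{1,2\}$, $\xi$ is a nonsquare of $\F_q$, and the norms of $a,b\in\F_{q^3}^*$ over $\F_q$ satisfy $N(a)\neq1$ and $N(b)\neq\pm1$. After treating higher dimensions in \cite{LMPT13}, Lavrauw, Marino, Polverino and Trombetti proved in \cite{LMPT14} that the presemifields $\cD_{AB}$ are new. They also proved that the presemifields $\cD_A$ with $N(a)\neq-1$ give at least $(q-3)/(2h)$ isotopy classes, where $q=p^h$, and that some of these are new.

In this paper we determine {\it all} rank two semifields of order $q^6$ for $q\geq13$, in every characteristic (Theorem \ref{thm:main}). Up to isotopy and transposition they belong to four families $\cA$, $\cH$, $\cD$ and $\cT$. If the right or the middle nucleus has order $q^2$, the result holds for every $q$. We then solve the isotopism problem in these families (Theorems \ref{thm:iso} and \ref{thm:isoT}) and show that there are $q^6/(24h)+O(q^5)$ classes (Theorem \ref{thm:count}). In particular, we find the exact number of classes in $\cD_A$ and in $\cD_{AB}$, and we show that every $\cD_A$ with $N(a)\ne-1$ is new in the sense of \cite{LMPT14} (Corollary \ref{cor:De}). Lastly, for $q\geq 13$, we settle the existence questions on the class $\cF_4$ recalled in \cite[Section 2.2]{LMPT14} (Theorem \ref{thm:F4}).

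Some bound on $q$ is needed, since the list is incomplete for $q=2$ and $q=3$ (Remark \ref{rem:small}). We do not know whether it is complete for $q=4,5,7,8,9,11$.

The proof studies a determinantal surface without rational points. The idea of factoring such a hypersurface over a large field goes back to Menichetti \cite{Me}. We show, for every $q$, that a semifield outside our list yields a K3 surface over $\F_q$ without rational points, and we exclude this directly for $q\geq17$. For $q=13$ and $q=16$, and only for these values, we rely on a theorem from the recent preprints of Auel, Engel, Kedlaya and Shaikh \cite{AEKS} and of Brandhorst and Takada \cite{BT}: {\it every K3 surface over $\F_q$, $q\geq13$, has an $\F_q$-rational point}.

\section{Rank 2 semifields of order $q^6$ and nets of quadrics}

Put $k=\F_q$, $E=\F_{q^2}$, $K=\F_{q^3}$ and $L=\F_{q^6}$, and let $\Omega$ be an algebraic closure of $k$. For $x\in L$ write
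$$\bar x=x^{q^3},\qquad x^\sigma=x^{q^2},\qquad n(x)=x\bar x\in K,\qquad N(x)=x^{1+\sigma+\sigma^2}\in E.$$
On $K$ the map $N$ is the norm over $k$. Fix $\rho\in E\setminus k$, with $\rho^2=1/\xi$ if $q$ is odd, and identify $L$ with $K^2$ by the basis $1,\rho$. The matrix with rows $x,y\in L$ then has determinant
$$[x,y]=(\bar xy-x\bar y)/(\rho-\bar\rho).$$

Let $V$ be the space of $2\times2$ matrices over $K$, with the hyperbolic quadratic form $Q=\det$ and its polar form $\mathbf b$. We write $(\alpha,\beta)$ for the matrix of the map $z\mapsto\alpha z+\beta\bar z$ of $L$. Thus $V=L\times L$ and $Q(\alpha,\beta)=n(\alpha)-n(\beta)$.

Rank two semifields of order $q^6$ correspond to {\it spread sets}, that is, to $6$-dimensional $k$-subspaces $U$ of $V$ on which $Q$ has no nontrivial zero. Isotopy classes correspond to the orbits of the group $\cG$ of all maps $M\mapsto CM^\tau C'$, with $C,C'\in GL(2,K)$ and $\tau\in\Aut(K)$ \cite{LP}. We write $U\simeq U'$ for isotopy. The group $\cG$ has index two in the group of semilinear similitudes of $Q$. The other coset contains the reflections and the transposition $M\mapsto M^t$.

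The {\it net} of $U$ consists of the quadratic forms $T\circ Q$ on $U$, where $T:K\to k$ is $k$-linear. By the Chevalley--Warning theorem, for every subspace $W$ of $U$,
\begin{equation}\label{CW}
\dim_k W\leq 2\dim_k\langle Q(W)\rangle_k .
\end{equation}
So the net has dimension $3$. Over $K$ or $\Omega$ it has the basis $Q,Q^\sigma,Q^{\sigma^2}$.

Let $U_\Omega=U\otimes_k\Omega$ and let $X\subset\PP(U_\Omega)=\PP^5$ be the base locus of the net. Varieties are considered over $\Omega$, the action of Frobenius over $k$ is denoted by $\phi$, and a {\it rational point} is a point fixed by $\phi$. Thus $X$ has no rational point.

\begin{lemma}\label{lem:witt}
Let $f:U\to U'$ be a $k$-linear bijection of spread sets with $Q\circ f=dQ$, $d\in K^*$. Then $U'\simeq U$ or $U'\simeq U^t$.
\end{lemma}
\begin{proof}
Using $\cG$ we may take $d=1$. If $z\in V$ is a nonzero singular vector, then $z^\perp$ has $k$-dimension $9$ and contains a totally singular subspace of $k$-dimension $6$. Hence $U\not\subset z^\perp$. It follows that the kernel of $U\otimes_kK\to V$ is exactly the set of singular vectors in the radical of $U\otimes_kK$. The same holds for $U'$. So $f$ induces an isometry between the $K$-spans of $U$ and $U'$, and this extends to $V$ by Witt's theorem.
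\end{proof}

\subsection{Families $\cA$, $\cH$ and $\cD$}

Consider the following subspaces of $V$.
\begin{itemize}
\item $\cA(c)=\{(w,cw^\sigma):w\in L\}$, where $c\in L$ and $N(n(c))\neq1$.
\item $\cH(g,a)$, the set of matrices with rows $w$ and $gw^{\sigma^2}+a(\bar gw)^\sigma$, $w\in L$. Here $g\in L$, $N(g)\notin k$, $a\in K$ and $N(a)\neq1$.
\item $\cD(b)$, for $q$ odd, $b\in K$ and $N(b)\neq\pm1$, the set of matrices
$$\begin{pmatrix}x-bx^\sigma&y\\ y^{\sigma^2}-b^2y^\sigma&\xi(x+bx^\sigma)\end{pmatrix},\qquad x,y\in K.$$
\end{itemize}
On each of them $Q=A-aA^\sigma$, where $a=n(c)$ for $\cA(c)$, $a=b^2$ for $\cD(b)$, and $A$ is respectively
\begin{equation}\label{forms}
n(w),\qquad [w,gw^{\sigma^2}],\qquad \xi x^2-y^{1+\sigma^2}.
\end{equation}
These three forms have no nontrivial zero. For the second one this is equivalent to $N(g)\notin k$, by Hilbert's Theorem 90. Since $N(a)\neq1$, the map $t\mapsto t-at^\sigma$ is injective on $K$. Hence the three subspaces are spread sets.

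The family $\cA$ consists of the field $\cA(0)$ and of generalized twisted fields \cite{Al}. The spread sets $\cH(g,0)$ give Knuth semifields, and $\cD(0)$ gives a generalized Dickson semifield \cite{Kn}. Moreover
\begin{equation}\label{De}
\begin{array}{ll}
\cD_A(a,1)=\cH(\xi\rho,a),\quad&\cD_A(a,2)\simeq\cH(\xi\rho,a^{-1}),\\
\cD_{AB}(b,1)=\cD(b),&\cD_{AB}(b,2)\simeq\cD(b^{-1}).
\end{array}
\end{equation}
The two isotopies are obtained by rescaling rows and columns, after replacing $x$ by $x^\sigma$ in the second one. Rescaling also shows that the choice of $\xi$ does not matter. Finally, the reflection
\begin{equation}\label{refl}
(m_{11},m_{12},m_{21},m_{22})\mapsto(\xi^{-1}m_{22},m_{12},m_{21},\xi m_{11})
\end{equation}
maps $\cD(b)$ to $\cD(-b)$, so $\cD(b)^t\simeq\cD(-b)$.

\begin{lemma}\label{lem:triangle}
Let $A$ be one of the forms (\ref{forms}).
\begin{itemize}
\item[$(i)$] For $t_i\in\Omega$, the form $t_0A+t_1A^\sigma+t_2A^{\sigma^2}$ is degenerate if and only if $t_0t_1t_2=0$.
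\item[$(ii)$] If, in suitable coordinates, the conjugates of $A$ span the net of a spread set $U$, then $U$ or $U^t$ is isotopic to a member of the corresponding family.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ In the first two cases the form is bilinear in $(w^{\sigma^i})_i$ and $(\bar w^{\sigma^i})_i$. Its determinant is $t_0t_1t_2$ in the first case and $t_0t_1t_2(N(g)-N(\bar g))/(\rho-\bar\rho)^3$ in the second. In the third case the form is an orthogonal sum of two ternary forms, and each has determinant a nonzero multiple of $t_0t_1t_2$.

$(ii)$ Write $Q=\sum t_iA^{\sigma^i}$ with $t_i\in K$. As $Q$ has rank at most $4$, there is $j$ (mod $3$) with $t_j\neq0=t_{j+2}$. The form $A^{\sigma^j}$ has the same shape as $A$ in conjugate coordinates, so we may take $j=0$. Then $Q$ is a multiple of $A-aA^\sigma$, and $N(a)\neq1$ because the conjugates of $Q$ are independent. In the first case $a=n(c)$ for some $c$. In the third case, if $a\neq0$, the form
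$$\xi(x^2-ax^{2\sigma})-y(y^{\sigma^2}-ay^\sigma)$$
has rank $4$. It must then be hyperbolic, so $a$ is a square. Now apply Lemma \ref{lem:witt}.
\end{proof}

\subsection{Family $\cT$}

Choose the following data.
\begin{itemize}
\item[$1.$] A nonzero $k$-linear map $T:K\to k$ with $T(1)=0$, up to scalars. Write $\ker T=k+k\theta$.
\item[$2.$] A $2$-dimensional $k$-subspace $B$ of $L$ such that $n(\beta)\in\ker T\setminus k$ for every nonzero $\beta\in B$.
\end{itemize}
The space $W=E\times B$ is totally singular for the hyperbolic form $T\circ Q$ on the $12$-dimensional $k$-space $V$. Let $W^\circ$ be its orthogonal space for this form. Then $W^\circ/W$ is hyperbolic of dimension $4$.
\begin{itemize}
\item[$3.$] A $2$-dimensional anisotropic subspace $\ell$ of $W^\circ/W$, that is, a line external to a quadric $Q^+(3,q)$.
\end{itemize}
Let $\cT(T,B,\ell)$ be the preimage of $\ell$ in $W^\circ$. This is a spread set. Indeed, a zero $(\alpha,\beta)$ of $Q$ in it lies in $W$ by condition 3. Then $n(\beta)=n(\alpha)\in k$, and so $\beta=\alpha=0$ by condition 2.

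The form $T\circ n$ on $L$ comes from a nondegenerate Hermitian form on $E^3$, so it is elliptic. We use $\circ$ for its orthogonal spaces too. Then $E^\circ=E+E\theta$, and
\begin{equation}\label{summands}
W^\circ/W=E^\circ/E\ \oplus\ B^\circ/B,
\end{equation}
where both summands are anisotropic. If $\ell$ meets $B^\circ/B$ trivially, the multiplication is
$$z\star(x,y,\beta)=(x+\theta y)z+(\beta+\psi(y))\bar z\qquad(z\in L,\ x,y\in E,\ \beta\in B),$$
where $\psi:E\to B^\circ$ is $k$-linear and $T(\theta^2n(y)-n(\psi(y)))\neq0$ for $y\neq0$.

Several earlier constructions fall in this family. The lifts from order $q^2$ to order $q^6$ of K\"olsch, Santonastaso and Zhou \cite{KSZ1}, which build on \cite{Sh}, are examples in which $B$ is an $E$-subspace. The device of proving invertibility through successive trace forms is used in \cite{KSZ2} for towers of quadratic extensions.

\begin{lemma}\label{lem:B}
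For each $T$ there are $q(q^2-q+1)$ choices of $B$ which are $E$-subspaces, and $\frac12q(q-1)(q^3+1)$ choices which are not.
\end{lemma}
\begin{proof}
The elliptic quadric $T\circ n=0$ of $PG(5,q)$ has $(q^2+1)(q^3+1)$ lines, with $q^2+1$ through each point. We must count the lines which miss $\Theta=\{\langle y\rangle:n(y)\in k\}$. This set is a subgroup of $L^*/k^*$ of order $q^3+1$, and it preserves the quadric. So it suffices to examine the lines through $\langle1\rangle$.

A second point $\langle y\rangle\in\Theta$ is collinear with $\langle1\rangle$ when $s=y+\bar y\in\ker T$. If $s\in k$, the joining line is $E$ and lies in $\Theta$. Otherwise the line has exactly two points in $\Theta$, and we can scale $y$ so that $s\in\theta+k$. Consider the $q(q-1)$ polynomials $Z^2-sZ+m$ with $s\in\theta+k$ and $m\in k^*$. If $y\in K$ and $y^2\in k$, then $y\in k$. Hence none of these polynomials has a double root, and the elements $y$ to be counted are the roots of those which are irreducible over $K$.

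The roots of the reducible ones are the $y\in K\setminus k$ with $y+m/y\in\theta+k$ for some $m\in k^*$. Since $1,y,y^{-1}$ is a basis of $K$, the class $yk^*$ contains exactly one such root if $\theta\notin\langle1,y\rangle\cup\langle1,y^{-1}\rangle$, and none otherwise. This gives $q^2+q-2q$ roots, each belonging to one polynomial. So half of the polynomials are irreducible, and $\langle1\rangle$ lies on $q(q-1)$ lines meeting $\Theta$ in two points.

Let $z_i$ be the number of lines meeting $\Theta$ in $i$ points. We have found $z_2=\frac12q(q-1)(q^3+1)$ and $z_{q+1}=q^2-q+1$. The number of lines equals the number of incidences with $\Theta$, so $z_0=z_2+qz_{q+1}$. Of the $q^3+1$ lines which are $E$-subspaces, exactly $qz_{q+1}$ miss $\Theta$.
\end{proof}

\section{The classification}

We first show that three configurations of the net lead to the four families. We then prove that one of these configurations occurs.

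\subsection{A pair of hyperplanes}

Call a spread set $U$ {\it triangular} if a nonzero member $T\circ Q$ of its net factors through $U/W$, where $\dim W=4$. By (\ref{CW}), $W$ is then the zero set of that member in $U$. We call $W$ a {\it vertex} of $U$. On $W$ the net restricts to a pencil. An {\it axis} of $W$ is a $2$-dimensional subspace which is the zero set of a member of this pencil; it is then the radical of that member.

The members of $\cT$ are triangular. Those of $\cA$, $\cH$ and $\cD$ are not, by Lemma \ref{lem:triangle}$(i)$, because a member of the net over $k$ has $t_i=t_0^{\sigma^i}$.

\begin{prop}\label{prop:T}
Every triangular spread set is isotopic to some $\cT(T,B,\ell)$.
\end{prop}
\begin{proof}
Let $W$ be a vertex. We first find an axis. If two quadratic forms have no common nontrivial zero over a field, they have none over an extension of odd degree; this follows from the theorems of Amer--Brumer and Springer \cite[17.14 and 18.5]{EKM}. So the $q^3+1$ quadrics of the pencil over $K$ partition $PG(W\otimes K)$, and their average size is $q^6+1$.

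An elliptic quadric has exactly this size. Every other quadric is larger, unless its point set is a line. The member $Q$ is degenerate or hyperbolic, so some member has a line as its point set. If two members do, their lines are skew and all other members are nondegenerate. Hence there are one or two such members. They are fixed by the Galois group of $K/k$, which has order $3$. Thus $W$ has an axis $W_1$.

The set $Q(W_1)$ spans a $1$-dimensional $k$-space, which we may take to be $k$ by using $\cG$. Then $W_1$ is isometric to $(E,n)$. By Witt's theorem we may assume that $W_1=E\times0$. The isometry used can be chosen in $\cG$, after composing with $(\alpha,\beta)\mapsto(\alpha,\bar\beta)$ if necessary.

Let $T\circ Q$ be the member with vertex $W$, so that $T(1)=0$. Since $W_1$ is an axis, $\mathbf b(W_1,W)\subset k$. As $\mathbf b$ is nondegenerate on $W_1$, we get $W=E\times B$ for some $B$. Here $n(B)\subset\ker T$, and $n(\beta)\notin k$ for $0\neq\beta\in B$ because $Q$ is anisotropic on $W$. Finally $U\subset W^\circ$ and $U/W$ is anisotropic.
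\end{proof}

\subsection{A pair of planes}

\begin{lemma}\label{lem:cubic}
Let $C$ be a reduced curve over $k$ without rational points. Suppose that over $\Omega$ it is a plane curve of degree at most $3$ whose conjugate components have equal degrees. Then $C$ is a triangle, and $\phi$ permutes its sides cyclically.
\end{lemma}
\begin{proof}
A $\phi$-stable component would have geometric genus at most $1$, hence a rational point by the Hasse--Weil bound. So $C$ consists of two or three lines forming one orbit. A point common to all of them would be rational.
\end{proof}

\begin{prop}\label{prop:plane}
If $X$ contains a plane stable under $\phi^2$, then $U$ is triangular, or one of $U$ and $U^t$ is isotopic to a member of $\cA$ or $\cH$.
\end{prop}
\begin{proof}
Assume that $U$ is not triangular. Let $P\subset U_\Omega$ be the $3$-space of the plane and put $P'=\phi P$. Since $X$ has no rational point, $U_\Omega=P\oplus P'$. The map $z\mapsto z+\phi z$ identifies the $E$-space of $\phi^2$-fixed vectors of $P$ with $U$. It turns the members of the net into Hermitian forms, and none of these has rank one.

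Each point of $PG(2,q^2)$ lies on exactly $q+1$ of the $q^2+q+1$ Hermitian curves so obtained. Their average size is therefore $q^3+1$. A curve of rank $3$ has $q^3+1$ points and a curve of rank $2$ has $q^3+q^2+1$ points, so all have rank $3$. Thus the determinant is a ternary cubic over $k$ with no nontrivial zero. By Lemma \ref{lem:cubic} the net has a basis $A_0,A_1,A_2$ of conjugate forms over $K$ which, as bilinear forms on $P\times P'$, satisfy
\begin{equation}\label{det}
\det(t_0A_0+t_1A_1+t_2A_2)=\gamma\,t_0t_1t_2,\qquad\gamma\neq0.
\end{equation}
Their common rank is $1$ or $2$. If it is $1$, then $A_i=x_iy_i$, where the $x_i$ are coordinates on $P$ and the $y_i$ are coordinates on $P'$.

Suppose that it is $2$. Let $z_i\in P$ and $z_i'\in P'$ span the two kernels of $A_i$. The coefficient of $t_i^2t_j$ in (\ref{det}) is a nonzero multiple of $A_j(z_i,z_i')$, so $A_j(z_i,z_i')=0$ for all $i,j$. If two of the $z_i$ were proportional, all three would be, against (\ref{det}). If the $z_i$ spanned a $2$-space $P_0$, each $A_i$ would vanish on $P_0\times\phi P_0$, as one sees in the bases $z_i,z_j$ and $z_i',z_j'$. This also contradicts (\ref{det}). So the $z_i$ and the $z_i'$ are bases. In the dual coordinates $A_i$ is a combination of $x_jy_l$ and $x_ly_j$, where $\{i,j,l\}=\{0,1,2\}$.

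In both cases $\phi$ permutes the six coordinates cyclically up to scalars, and $\phi^3$ exchanges $x_i$ and $y_i$. After scaling they are the conjugates of one $k$-linear bijection $w:U\to L$. Being defined over $K$, one of the $A_i$ is then a multiple of $n(w)$, or has the form $\alpha\bar ww^{\sigma^2}+\bar\alpha w\bar w^{\sigma^2}=[w,gw^{\sigma^2}]$. It has no nontrivial zero in $U$, and Lemma \ref{lem:triangle}$(ii)$ applies.
\end{proof}

\subsection{A pair of Veronese surfaces}

\begin{prop}\label{prop:ver}
If the scheme $X$ is the reduced union of two Veronese surfaces $Y$ and $Y'=\phi Y$, then $q$ is odd and $U\simeq\cD(b)$ for some $b$.
\end{prop}
\begin{proof}
As a complete intersection of three quadrics, $X$ has $\omega_X\cong\cO_X$. As usual in linkage \cite{PS}, $\omega_Y\cong\mathcal Hom(\cO_Y,\cO_X)$ is the ideal of $Y'$ in $X$, which is isomorphic to the ideal of $Y\cap Y'$ in $Y$. So $Y\cap Y'$ is a cubic curve in the plane $Y\cong\PP^2$, and likewise in $Y'$. By Lemma \ref{lem:cubic} it is a triangle, which we write as $s_0s_1s_2=0$.

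Choose coordinates in $\PP^5$ in which $Y$ is given by $y_i=s_i^2$, $x_i=s_js_l$. The sides of the triangle are three conics. The six coordinate points are the three vertices and, for each conic, the intersection of its tangents at its two vertices. So they depend only on $Y\cap Y'$. It follows that $Y'$ is given by $y_i=\alpha_is_i^2$, $x_i=\beta_is_js_l$, and rescaling the $s_i$ gives $\alpha_i=1$. Since $Y'$ contains the same conics, $\beta_i^2=1$. As $Y'\neq Y$, $q$ is odd. The three forms $x_i^2-y_jy_l$ vanish on $X$, and therefore span the net.

Up to scalars, $\phi$ permutes the $x_i$ cyclically, and the $y_i$ in the same way. Hence there is a bijection $(x,y):U\to K^2$ such that the net is spanned by the conjugates of $cx^2-y^{1+\sigma^2}$, with $c\in K^*$. The map $y\mapsto y^{1+\sigma^2}$ on $K^*$ has kernel $\{\pm1\}$, so its image is the set of squares. Thus $c$ is a nonsquare, and we may take $c=\xi$. Now use Lemma \ref{lem:triangle}$(ii)$ and $\cD(b)^t\simeq\cD(-b)$.
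\end{proof}

\subsection{The determinantal surface}

For $i=0,1,2$, raising the entries of a matrix to the power $q^i$ is $k$-linear on $U$. It extends to an $\Omega$-linear map $u\mapsto u_i$ on $U_\Omega$. The map $u\mapsto(u_0,u_1,u_2)$ is injective, and $X$ is given by $\det u_0=\det u_1=\det u_2=0$.

Let $R=(\PP^1)^3$, with the $k$-structure $\phi(v_0,v_1,v_2)=(v_2^q,v_0^q,v_1^q)$. For $v\in R$ consider
$$M(v):U_\Omega\to\Omega^6,\qquad u\mapsto(u_0v_0,u_1v_1,u_2v_2).$$
We have $\phi(\ker M(v))=\ker M(\phi v)$. If $v$ is rational, the kernel is spanned by singular matrices of $U$, so it is zero. Hence $\det M(v)=0$ defines a divisor $\Sigma$ of tridegree $(2,2,2)$ on $R$, defined over $k$ and without rational points. As for any determinant,
\begin{equation}\label{corank}
\dim\ker M(v)\leq{\rm mult}_v\Sigma .
\end{equation}

Let $I\subset\PP^5\times R$ be defined by the six equations $M(v)u=0$. It projects onto $X$ and onto $\Sigma$, and its components have dimension at least $2$. Let $H$ be the hyperplane class of $\PP^5$, and $e_i$ the class of $\{v_i={\rm const}\}$. If $\dim I=2$, the cycle $[I]$ has class $\prod(H+e_i)^2=H^3\prod(H+2e_i)$. Therefore
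\begin{equation}\label{numbers}
H^2[I]=8,\qquad He_i[I]=4,\qquad e_ie_j[I]=2\quad(i\neq j).
\end{equation}

We recall the structure of an irreducible surface $S\subset R$ of tridegree $(1,1,1)$. By the normal forms of a pencil of $2\times2$ matrices, it has affine equation $v_0v_1v_2=1$ or $v_0+v_1+v_2=0$ in suitable coordinates over $\Omega$. It is a sextic del Pezzo surface in $\PP^6$, smooth in the first case and with one node in the second. Its minimal desingularization is the blow-up of $\PP^2$ at three distinct points, which are collinear exactly in the second case. The maps $v_i$ are the projections from these points.

For the other standard facts on surfaces see \cite{Ba}. We also use Weil's theorem that a smooth projective surface over $k$ which is birational to $\PP^2$ over $\Omega$ has a rational point \cite[\S27]{Ma}.

\begin{prop}\label{prop:K3}
If a component $S$ of $\Sigma$ is $\phi$-stable, then $S=\Sigma$, and its minimal desingularization $\tilde S$ is a K3 surface without rational points. In particular $q\leq11$.
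\end{prop}
\begin{proof}
The surface $\tilde S$ is defined over $k$ and has no rational point. The tridegree of $S$ is $(1,1,1)$ or $(2,2,2)$, and Weil's theorem excludes the first. So $S=\Sigma$, $\omega_S\cong\cO_S$ and $H^1(S,\cO_S)=0$. The conductor of the normalization and the discrepancies of the minimal resolution give an effective anticanonical divisor on $\tilde S$. If it is zero, then $S$ is normal with at most rational double points, and $\tilde S$ is a K3 surface.

Otherwise $\tilde S$ has negative Kodaira dimension, so it is birationally ruled over a curve $C$. The genus of $C$ is not $0$, by Weil's theorem. If it is $1$, the ruling is canonical and hence defined over $k$, and $C$ has a rational point. The fibre over this point is a tree of smooth curves of genus $0$. Then $\phi$ fixes a component or a node of the fibre, which gives a rational point. If the genus is at least $2$, the ruling contracts all components of the curves $v_i={\rm const}$, since these curves have bidegree $(2,2)$ in $\PP^1\times\PP^1$. Then all three $v_i$ are constant on a general fibre, which is absurd.

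Thus $\tilde S$ is a K3 surface, and $q\leq11$ by \cite{AEKS,BT}. We add a direct proof that $q\leq16$. The classes $e_i$ span a nondegenerate subspace of $H^2(\tilde S,\mathbb Q_l(1))$ of dimension $3$, on which Frobenius has trace $0$. There is also a nonzero invariant class orthogonal to them. If $S$ is singular, take the sum of the exceptional curves. If $S$ is smooth, then $I\cong S$ by (\ref{corank}), and we take $e_0+e_1+e_2-H$, whose square is $-4$ by (\ref{numbers}). The other $18$ eigenvalues have absolute value $1$. The trace formula gives $0\geq1+q^2-17q$, so $q\le16$.
\end{proof}

\begin{prop}\label{prop:red}
If no component of $\Sigma$ is $\phi$-stable, then $U$ satisfies the hypothesis of one of Propositions \ref{prop:T}, \ref{prop:plane} and \ref{prop:ver}.
\end{prop}
\begin{proof}
Assume that $X$ contains no $\phi^2$-stable plane. Then
\begin{equation}\label{noplane}
\dim\ker M(v)\leq2\quad\mbox{whenever }\phi^2v=v .
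\end{equation}
Frobenius shifts tridegrees cyclically. A component whose tridegree $(a_0,a_1,a_2)$ is not constant therefore has an orbit of length $3m$, with $m(a_0+a_1+a_2)\leq2$. A component $\{v_0={\rm const}\}$ with an orbit of length $3$ would contain a rational point. This leaves three cases:
\begin{itemize}
\item[$(a)$] $\Sigma$ is one orbit of six surfaces $\{v_i={\rm const}\}$;
\item[$(b)$] $\Sigma$ is one orbit of three surfaces $\{v_{i+1}=g_iv_i\}$, with $g_i\in PGL(2,\Omega)$;
\item[$(c)$] $\Sigma=S\cup\phi S$, with $S$ irreducible of tridegree $(1,1,1)$.
\end{itemize}

{\it Cases $(a)$ and $(b)$.} All components are smooth. In case $(a)$ there are twelve double curves and eight triple points, and the latter are fixed by $\phi^6$. In case $(b)$ any two components meet in a copy of $\PP^1$, and the triple locus corresponds to the fixed points of $g_2g_1g_0$. This locus has no rational point, so it is neither one point nor all of $\PP^1$. It consists of two points exchanged by $\phi$.

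In both cases the orbit of a component or of a double curve has length divisible by $3$. So has the orbit of a triple point not fixed by $\phi^2$. By (\ref{corank}), $\dim I=2$, and each component of $I$ maps onto a component of $\Sigma$, a double curve, or a triple point with $3$-dimensional kernel. By (\ref{noplane}), every orbit of components of $I$ then has length divisible by $3$. This contradicts $H^2[I]=8$.

{\it Case $(c)$.} The node of $S$, if there is one, is fixed by $\phi^2$. So by (\ref{corank}) and (\ref{noplane}) all kernels have dimension at most $2$, and $\dim I=2$. The components of $I$ are two surfaces $J$ and $\phi J$, birational to $S$ and $\phi S$, and possibly some surfaces ruled by lines over curves of $S\cap\phi S$.

Let $Y\subset X$ be the image of $J$; it is $\phi^2$-stable. If one $u_i$ vanished on $Y$, all three would, which is impossible. So at a general point $u\in Y$ all $u_i$ have rank one, and $u$ determines $v$. Hence $J\to Y$ is birational and $Y\neq\phi Y$.

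Since $\phi^2$ fixes $J$ and permutes the $e_i$ cyclically, $d=He_i[J]$ does not depend on $i$. By (\ref{numbers}), $2d\leq4$. Let $\tilde S$ be the minimal desingularization of $S$, with line class $\lambda$ and exceptional classes $\epsilon_i$, so that $e_i=\lambda-\epsilon_i$. The map $\tilde S\dashrightarrow Y$ is given by a linear system without fixed components. Its class $D$ is nef, $\deg Y\leq D^2$, and $De_i=d$ by the projection formula. Intersecting with the effective classes $\epsilon_0$ and $\lambda-\epsilon_0-\epsilon_1$, we find
$$D=m\lambda-(m-d)(\epsilon_0+\epsilon_1+\epsilon_2),\qquad d\leq m\leq2d.$$
If $d\leq1$, then $D^2\leq1$ and $Y$ is a plane, contrary to our assumption. So $d=2$.

A ruled component of $I$ would contribute positively to some $He_i[I]$. Hence $[I]=[J]+[\phi J]$ and $\deg Y=4$. The complete intersection $X$ has degree $8$, so it is the reduced union $Y\cup\phi Y$, and every quadric containing this union is in the net.

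If $Y$ lies in a hyperplane $x=0$, we may choose $x$ fixed by $\phi^2$. Then $x\cdot\phi(x)$ is a member of the net over $k$, and $U$ is triangular.

Suppose that $Y$ spans $\PP^5$. If $m=3$, then $Y$ is a birational projection of the sextic $S\subset\PP^6$ from a point. As $\deg Y=4$, this point is a node of $S$. Its exceptional curve is then a fixed component of the system, a contradiction. If $m=4$, the three points are not collinear because $D$ is nef, and the quadratic transformation centered at them reduces us to $m=2$. For $m=2$ the system consists of all conics, so $Y$ is a Veronese surface.
\end{proof}

\begin{theorem}\label{thm:main}
Let $U$ be the spread set of a rank two semifield of order $q^6$. Suppose that $q\geq13$, or that the right or the middle nucleus has order $q^2$. Then $U$ is isotopic to one of
$$\cA(c),\quad\cA(c)^t,\quad\cH(g,a),\quad\cH(g,a)^t,\quad\cD(b)\ \ (q\mbox{ odd}),\quad\cT(T,B,\ell).$$
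For arbitrary $q$ the same conclusion holds unless the minimal desingularization of $\Sigma$ is a K3 surface without rational points.
\end{theorem}
\begin{proof}
The case $q\geq13$ and the last statement follow from the five propositions above. Suppose that the right or the middle nucleus has order $q^2$. Then $U$ is closed under multiplication, on one side, by a field of matrices which is $k$-isomorphic to $E$. So $U$ is an $E$-space with $Q(\mu u)=\mu^{q+1}Q(u)$. For $\mu\in E\setminus k$ we have $\mu^2\neq\mu^{q+1}$, so the net vanishes on the $\mu$-eigenspace of $\mu$ in $U_\Omega$. This is a $\phi^2$-stable plane of $X$, and Propositions \ref{prop:plane} and \ref{prop:T} apply.
\end{proof}

\section{The isotopy classes}

In this section $q$ is arbitrary unless stated otherwise.

\subsection{$\cA$, $\cH$ and $\cD$ presemifields}

Part $(i)$ of the next theorem goes back to Albert \cite{Al}. For the case $a=0$ of part $(ii)$ see \cite{SZ}.

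\begin{theorem}\label{thm:iso}
Members of two different families among $\cA$, $\cH$, $\cD$ and $\cT$ are not isotopic, even after transposition. Moreover:
\begin{itemize}
\item[$(i)$] $\cA(c)\simeq\cA(c')$ if and only if $N(n(c'))=N(n(c))^\tau$ for some $\tau\in\Aut(k)$;
\item[$(ii)$] $\cH(g,a)\simeq\cH(g',a')$ if and only if $N(g')\in k^*N(g)^\tau$ and $N(a')=N(a)^\tau$ for some $\tau\in\Aut(E)$;
\item[$(iii)$] $\cD(b)\simeq\cD(b')$ if and only if $N(b')=N(b)^\tau$ for some $\tau\in\Aut(k)$.
\end{itemize}
Apart from $\cA(0)$, no member of $\cA$ or $\cH$ is isotopic to the transpose of a member of these two families.
\end{theorem}
\begin{proof}
Only the members of $\cT$ are triangular. Let $U$ and $U'$ lie in the other three families, with forms $A$ and $A'$, and let $\Psi$ be a semilinear similitude with $\Psi(U)=U'$. Applying an automorphism $\tau$ of $L$ to the parameters of $U$ is realized by an element of $\cG$ with companion automorphism $\tau|_K$. So we may assume that $\Psi$ is linear, with multiplier $d$. Let $f$ be its restriction to $U$.

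By Lemma \ref{lem:triangle}$(i)$, $A'\circ f$ is a multiple of a conjugate of $A$. The forms (\ref{forms}) have ranks $2$, $4$ and $3$, so $U$ and $U'$ are in the same family. Comparing coefficients in $(A'-a'A'^{\sigma})\circ f=d(A-aA^\sigma)$ gives
\begin{equation}\label{isoeq}
A'\circ f=dA,\qquad a'=ad^{1-\sigma}.
\end{equation}
This settles the cases $\cA(0)$ and $\cD(0)$. In all other cases $U$ spans $V$, so $f$ determines $\Psi$.

$(i)$ By unique factorization, $f(w)=\lambda w$ or $f(w)=\lambda\bar w$, with $n(\lambda)=d$. Composing $\tau$ with conjugation if needed, we may assume the former. Then $\Psi(\alpha,\beta)=(\lambda\alpha,c'c^{-1}\lambda^\sigma\beta)$, which is in $\cG$. By Hilbert's Theorem 90, suitable $d$ and $\lambda$ exist exactly when $N(a')=N(a)$.

$(ii)$ The spaces of linear forms on which $A$ and $A^\sigma$ depend meet in $\langle w,\bar w\rangle$. So $f(w)=\lambda w+\mu\bar w$. The coefficient of $w^{1+\sigma^2}$ in (\ref{isoeq}) gives $g'\bar\mu\lambda^{\sigma^2}=\bar g'\lambda\bar\mu^{\sigma^2}$. Taking norms and using $N(g')\notin k$, we get $\lambda\mu=0$. As before we may assume $\mu=0$. Then (\ref{isoeq}) becomes
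$$g'\bar\lambda\lambda^{\sigma^2}=dg,\qquad a'=ad^{1-\sigma}.$$
When these equations hold, $\Psi$ multiplies the first row by $\lambda$ and the second by $\lambda d/n(\lambda)$, so it is in $\cG$. The equations imply $N(g')\in k^*N(g)$ and $N(a')=N(a)$.

Conversely, assume these two conditions. Choose $t\in K^*$ with $N(g')=N(tg)$, and then $\lambda$ with $g'\lambda^{\sigma^2-1}=tg$. The first equation holds with $d=tn(\lambda)$. Replacing $\lambda$ by $s\lambda$, $s\in K^*$, multiplies $d$ by $s^{1+\sigma^2}$, which runs through all classes of $K^*/k^*$. So the second equation can be satisfied as well.

$(iii)$ The same intersection of spaces of linear forms gives $y\circ f=\mu y$. Then $\xi(x\circ f)^2=d\xi x^2+(\mu^{1+\sigma^2}-d)y^{1+\sigma^2}$ has rank one. So $x\circ f=\nu x$, with $d=\nu^2=\mu^{1+\sigma^2}$, and $b'=\pm b\nu^{1-\sigma}$. With the plus sign, $\Psi$ multiplies the four entries by $\nu,\mu,\mu^{\sigma^2},\nu$, and lies in $\cG$. With the minus sign, it is this map followed by the reflection (\ref{refl}), and does not lie in $\cG$. For every $\nu\in K^*$ a suitable $\mu$ exists, so the claim follows from Hilbert's Theorem 90.
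\end{proof}

\begin{cor}\label{cor:De}
Let $q=p^h$ be odd. Put $\varepsilon=1$ for $r=1$ and $\varepsilon=-1$ for $r=2$. The $\Aut(k)$-orbits of $N(a)^\varepsilon$ and of $N(b)^\varepsilon$ are complete isotopy invariants of $\cD_A(a,r)$ and $\cD_{AB}(b,r)$, respectively. The two families contain exactly $\kappa-2$ and $\kappa-3$ isotopy classes, where
$$\kappa=\frac1h\sum_{j=1}^{h}p^{\gcd(j,h)}.$$
Every $\cD_A(a,r)$ with $N(a)\neq-1$ is new in the sense of \cite{LMPT14}.
\end{cor}
\begin{proof}
The invariants come from (\ref{De}) and Theorem \ref{thm:iso}, since $k^*N(\xi\rho)=k^*\rho$ is stable under $\Aut(E)$. The number $\kappa$ counts the orbits of $\Aut(k)$ on $k$.

The proof of \cite[Theorem 3.2]{LMPT14} leaves only one kind of earlier example to which such a $\cD_A$ could be isotopic. These are the presemifields $\mathbb S_1$ of \cite{LMPT11}, with spread set $\{(\lambda(y+y^\sigma),y):y\in L\}$. Here $n(\lambda)^{-1}=2(1-\eta)$, and $\eta\in k$ is a primitive sixth root of unity. Put $\zeta=\eta^2=\eta-1$. On this spread set $Q$ is a multiple of $Q_1=n(y+y^\sigma)+2\zeta n(y)$. For $t\in K^*$ with $t^\sigma=\zeta t$ we have
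$${\rm Tr}_{K/k}(tQ_1)=t\zeta\,n(y+\zeta^2y^\sigma+\zeta y^{\sigma^2}).$$
So $\mathbb S_1$ is triangular, whereas $\cD_A$ is not.
\end{proof}

\subsection{$\cT$ presemifields}

\begin{theorem}\label{thm:isoT}
Two members of $\cT$ are isotopic if and only if one is the image of the other under a map
$$(\alpha,\beta)\mapsto(\lambda\alpha^\tau,\mu\beta^\tau)\qquad\mbox{or}\qquad(\alpha,\beta)\mapsto(\lambda\beta^\tau,\mu\alpha^\tau),$$
where $\tau\in\Aut(L)$, $\lambda,\mu\in L^*$ and $n(\lambda)=n(\mu)$.
\end{theorem}
\begin{proof}
An axis $W_1$ of a vertex $W$ determines the pair of $K$-subspaces $\{KW_1,W_1^\perp\}$. Two axes of the same vertex are complementary in $W$ and orthogonal for $\mathbf b$, so they determine the same pair. If $W'$ is another vertex, then $\dim(W\cap W')=2$ by (\ref{CW}), and $W\cap W'$ is an axis of both $W$ and $W'$. So the pair depends only on the spread set. For a member of $\cT$ it is $\{L\times0,0\times L\}$.

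The semilinear similitudes of $(L,n)$ are the maps $\alpha\mapsto\lambda\alpha^\tau$. The displayed maps lie in $\cG$, while $(\alpha,\beta)\mapsto(\alpha,\bar\beta)$ does not. Hence the displayed maps form the stabilizer of the pair in $\cG$.
\end{proof}

\begin{theorem}\label{thm:count}
For $q=p^h$, the number of isotopy classes of rank two semifields of order $q^6$ is
$$\frac{q^6}{24h}+O(q^5),$$
where the implied constant is absolute.
\end{theorem}
\begin{proof}
By Theorems \ref{thm:main} and \ref{thm:iso}, all but $O(q^2)$ classes come from $\cT$. Let $\Gamma$ be the group of maps $(\alpha,\beta)\mapsto(\lambda\alpha^\tau,\mu\beta^\tau)$ with $\lambda\in E^*$ and $n(\mu)=n(\lambda)$, modulo the scalars $k^*$. It has order $6h(q+1)(q^3+1)$ and acts on the triples $(T,B,\ell)$. Triples in one orbit give isotopic spread sets.

Call a triple {\it general} if $B$ is not an $E$-subspace and $\ell$ meets both summands of (\ref{summands}) trivially. There are $q+1$ choices of $T$. There are $\frac12q^2(q-1)^2$ choices of $\ell$, and $O(q^3)$ of them meet a summand. By Lemma \ref{lem:B} there are $\frac14q^{10}+O(q^9)$ general triples.

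For a general triple, $E\times0$ is the only axis of $W$. Indeed, another axis would be $0\times B$. Then $n(B)$ would span a $1$-dimensional $k$-space, which makes $B$ an $E$-subspace. Also, $W$ is the only vertex. Otherwise $E\times0$ would lie in two vertices, so $\mathbf b(E\times0,U)\subset k$, and this forces $\ell=B^\circ/B$. By Theorem \ref{thm:isoT}, two general triples therefore give isotopic spread sets only if they are in the same $\Gamma$-orbit.

Let $\Gamma_0\subset\Gamma$ be given by $\tau=1$, and let $Z\subset\Gamma_0$ be given by $\mu=1$. The group $Z$ has order $q+1$ and fixes each pair $(T,B)$. Its elements with $\lambda\notin k$ act irreducibly on the first summand of (\ref{summands}) and trivially on the second. So any $\ell$ other than a summand has a stabilizer of order at most $2$ in $Z$. The group $\Gamma_0/Z\cong\Theta$ acts on the spaces $B$ by multiplication. The stabilizer is $E^*/k^*$ if $B$ is an $E$-subspace, and is trivial otherwise. By Lemma \ref{lem:B}, $\Gamma_0$ has $O(q^2)$ orbits on pairs $(T,B)$ of the first kind and $O(q^3)$ on those of the second. Thus the triples which are not general form $O(q^5)$ orbits.

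The number of orbits of general triples is the sum of the orders of their stabilizers, divided by $|\Gamma|$. Each of these stabilizers has order at most $12h$. Since $\sigma$ is not a scalar on $K/k$, the space $\ker T$ is $\sigma$-stable for at most two $T$. These contribute $O(hq^9)$ to the sum.

Fix any other $T$, and a space $B$ which is not an $E$-subspace. The stabilizer of $(T,B)$ has order at most $6h(q+1)$, and it acts faithfully on $PG(W^\circ/W)$. To see this, note that an element acting trivially is $k$-linear and fixes $\ker T$, so $\tau$ is trivial on $K$. It is a scalar on $E^\circ/E$, so $\tau=1$. It then lies in $Z$ and is the identity. A nontrivial collineation of $PG(3,q)$ fixes $O(q^2)$ lines. So the nontrivial elements contribute $O(hq^3)$ to the sum for each of the $O(q^6)$ pairs $(T,B)$.

The sum is therefore $\frac14q^{10}+O(hq^9)$. Dividing by $|\Gamma|$ gives the result.
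\end{proof}

\subsection{The class $\cF_4$ and small $q$}

The {\it linear set} of $U$ consists of the points $Ku$ of $PG(3,q^3)$ with $0\ne u\in U$. The {\it weight} of a $K$-subspace $r$ is $\dim_k(U\cap r)$. In the class $\cF_4$ the linear set spans $PG(3,q^3)$ and contains a line $r$. The subclasses $\cF_4^{(a)}$, $\cF_4^{(b)}$ and $\cF_4^{(c)}$ are those where $r^\perp$ contains $0$, $1$ and $q+1$ points of the linear set \cite{JMPT08}. As recalled in \cite{LMPT14}, examples in $\cF_4^{(b)}$ were known only for $q=3$, and it was open whether $\cF_4^{(a)}$ has members with right and middle nuclei both of order $q$.

\begin{theorem}\label{thm:F4}
Let $q\geq13$. The class $\cF_4^{(b)}$ is empty. The class $\cF_4^{(a)}$ is empty for $q$ even. For $q$ odd it consists of two isotopy classes, namely that of $\cD_A$ with $N(a)=-1$ and that of its transpose.
\end{theorem}
\begin{proof}
The line $r$ has weight at least $4$, so it contains a point of weight at least $2$. We go through the list of Theorem \ref{thm:main}.

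The spread sets $\cA(0)$ and $\cD(0)$ do not span $V$. For $c\neq0$, all points of $\cA(c)$ have weight $1$. For $b\ne0$, $\cD(b)$ is in $\cF_3$ or $\cF_5$ by \cite[Theorem 3.3]{LMPT14}.

A point of weight at least $2$ in $\cH(g,a)$ gives $w\neq0$ and $\mu\in K\setminus k$ with
$$g(\mu^{\sigma^2}-\mu)w^{\sigma^2}+a\bar g^\sigma(\mu^\sigma-\mu)w^\sigma=0.$$
Taking norms, we get $N(g)=N(a)N(\bar g)$. Hence $N(a)=-1\neq1$ and $N(g)\in k^*\rho$. By Theorem \ref{thm:iso} this is the class of $\cD_A$ with $N(a)=-1$, which differs from that of its transpose. Both lie in $\cF_4^{(a)}$ by \cite[Theorem 3.1]{LMPT14}.

Now let $U=\cT(T,B,\ell)$. We claim that $B$ spans $L$ over $K$. Otherwise $B=\beta\langle1,\mu\rangle$ with $\mu\in K\setminus k$. For $q$ odd, $n(B)$ would then span $K$. For $q$ even, $n$ would induce an additive map $B\to\ker T/k$, which has a nontrivial zero. Both contradict the choice of $B$. So $W$ spans $V$, and distinct $k$-points of $W$ give distinct points of the linear set. Since $U\subset W^\circ$, we have $\dim_k(W^\circ\cap r)\geq4$. Taking orthogonal spaces gives $\dim_k(W+r^\perp)\leq8$, that is, $\dim_k(W\cap r^\perp)\geq2$. Thus $r^\perp$ contains at least $q+1$ points of the linear set.
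\end{proof}

\begin{remark}\label{rem:small}\rm
The last proof shows, for every $q$, that our list has no member in $\cF_4^{(b)}$. So the semifields of order $3^6$ in this class \cite{EMPTb} are not in the list. For $q=2$ the only choices of $\ell$ are the two summands of (\ref{summands}). Each spread set in the list then has a line of weight at least $4$, or has only points of weight $1$. A linear set in $\cF_3$ has exactly one point of weight greater than $1$, and its weight is $2$. So the Huang--Johnson semifields in $\cF_3$ \cite{JMPT11} are not in the list. By Theorem \ref{thm:main}, all these semifields give K3 surfaces without rational points.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} A.A. Albert, Isotopy for generalized twisted fields, {\it An. Acad. Brasil. Ci.} 33 (1961), 265--275.

\bibitem{AEKS} A. Auel, P. Engel, K.S. Kedlaya, S. Shaikh, Pointless K3 surfaces over finite fields, arXiv:2611.08356.

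\bibitem{Ba} L. B\u adescu, {\it Algebraic Surfaces}, Springer, 2001.

\bibitem{BT} S. Brandhorst, Y. Takada, Pointless K3 surfaces over finite fields, arXiv:2611.06366.

\bibitem{CPT} I. Cardinali, O. Polverino, R. Trombetti, Semifield planes of order $q^4$ with kernel $\F_{q^2}$ and center $\F_q$, {\it European J. Combin.} 27 (2006), 940--961.

\bibitem{De} U. Dempwolff, More translation planes and semifields from Dembowski--Ostrom polynomials, {\it Des. Codes Cryptogr.} 68 (2013), 81--103.

\bibitem{EMPTa} G.L. Ebert, G. Marino, O. Polverino, R. Trombetti, Infinite families of new semifields, {\it Combinatorica} 29 (2009), 637--663.

\bibitem{EMPTb} G.L. Ebert, G. Marino, O. Polverino, R. Trombetti, On the multiplication of some semifields of order $q^6$, {\it Finite Fields Appl.} 15 (2009), 160--173.

\bibitem{EMPTc} G.L. Ebert, G. Marino, O. Polverino, R. Trombetti, Semifields in class $\cF_4^{(a)}$, {\it Electron. J. Combin.} 16 (2009).

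\bibitem{EKM} R. Elman, N. Karpenko, A. Merkurjev, {\it The Algebraic and Geometric Theory of Quadratic Forms}, Amer. Math. Soc., 2008.

\bibitem{JMPT08} N.L. Johnson, G. Marino, O. Polverino, R. Trombetti, Semifields of order $q^6$ with left nucleus $\F_{q^3}$ and center $\F_q$, {\it Finite Fields Appl.} 14 (2008), 456--469.

\bibitem{JMPT11} N.L. Johnson, G. Marino, O. Polverino, R. Trombetti, A generalization of some Huang--Johnson semifields, {\it Electron. J. Combin.} 18 (2011), P29.

\bibitem{Kn} D.E. Knuth, Finite semifields and projective planes, {\it J. Algebra} 2 (1965), 182--217.

\bibitem{KSZ1} L. K\"olsch, P. Santonastaso, Y. Zhou, Iterative constructions of semifields 2-dimensional over a nucleus, arXiv:2611.25182.

\bibitem{KSZ2} L. K\"olsch, P. Santonastaso, Y. Zhou, Superpolynomially many nonisotopic semifields of odd characteristic, arXiv:2612.31060.

\bibitem{LMPT11} M. Lavrauw, G. Marino, O. Polverino, R. Trombetti, $\F_q$-pseudoreguli of $PG(3,q^3)$ and scattered semifields of order $q^6$, {\it Finite Fields Appl.} 17 (2011), 225--239.

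\bibitem{LMPT13} M. Lavrauw, G. Marino, O. Polverino, R. Trombetti, Solution to an isotopism question concerning rank 2 semifields, arXiv:1305.4342.

\bibitem{LMPT14} M. Lavrauw, G. Marino, O. Polverino, R. Trombetti, The isotopism problem of a class of 6-dimensional rank 2 semifields and its solution, arXiv:1403.7026.

\bibitem{LP} M. Lavrauw, O. Polverino, Finite semifields and Galois geometry, in {\it Current Research Topics in Galois Geometry}, Nova Science, 2011.

\bibitem{Ma} Yu.I. Manin, {\it Cubic Forms}, second edition, North-Holland, 1986.

\bibitem{MPT07} G. Marino, O. Polverino, R. Trombetti, On $\F_q$-linear sets of $PG(3,q^3)$ and semifields, {\it J. Combin. Theory Ser. A} 114 (2007), 769--788.

\bibitem{MPT11} G. Marino, O. Polverino, R. Trombetti, Towards the classification of rank 2 semifields 6-dimensional over their center, {\it Des. Codes Cryptogr.} 61 (2011), 11--29.

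\bibitem{Me} G. Menichetti, $n$-dimensional algebras over a field with a cyclic extension of degree $n$, {\it Geom. Dedicata} 63 (1996), 69--94.

\bibitem{PS} C. Peskine, L. Szpiro, Liaison des vari\'et\'es alg\'ebriques I, {\it Invent. Math.} 26 (1974), 271--302.

\bibitem{SZ} P. Santonastaso, Y. Zhou, On the autotopism groups and the equivalence of finite cyclic semifields, arXiv:2607.19172.

\bibitem{Sh} J. Sheekey, New semifields and new MRD codes from skew polynomial rings, {\it J. London Math. Soc.} 101 (2020), 432--456.

\end{thebibliography}

\end{document}
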